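\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{\bf The Thomas--Fermi expansion for two coupled Gross--Pitaevskii equations: a proof without matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gallo's theorem on the existence, uniqueness and complete asymptotic expansion of the ground state of a two-component Gross--Pitaevskii system. One integral inequality compares the energy minimizer with each local expansion separately. The same inequality gives uniqueness. The expansions are never matched to one another, and no fixed point argument is used.
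\end{abstract}

\section{Introduction}

A trapped Bose--Einstein condensate at rest is modelled by the positive solution of
$$\eps^2\Delta\eta+(1-|x|^2)\eta-\eta^3=0,\qquad x\in\R^d.$$
As $\eps\to0$, this solution tends to $\max(1-|x|^2,0)^{1/2}$, see \cite{IM}. The singularity of the limit at $|x|=1$ is smoothed in a layer of width $\eps^{2/3}$, governed by the Painlev\'e II equation. The layer was described formally in \cite{DPS,FF}. Gallo and Pelinovsky \cite{GP} justified the description to all orders, and Karali and Sourdis \cite{KS} treated non-radial traps.

For a mixture of two condensates, the corresponding system is
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\eps^2\Delta\eta_1+\big(\frac{\alpha_0}{\alpha_2}(R_2^2-R_1^2)+R_1^2-|x|^2\big)\eta_1-2\alpha_1\eta_1^3-2\alpha_0\eta_2^2\eta_1=0,\\[1mm]
\eps^2\Delta\eta_2+(R_2^2-|x|^2)\eta_2-2\alpha_2\eta_2^3-2\alpha_0\eta_1^2\eta_2=0,
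\end{array}\right.
\end{equation}
where $\alpha_0,\alpha_1,\alpha_2>0$ and $R_2>R_1>0$. There are now two layers, at $|x|=R_1$ and $|x|=R_2$. For $d=2$, Aftalion, Noris and Sourdis \cite{ANS} proved that the positive solution is unique and described both layers at leading order. Gallo \cite{G} obtained an expansion to all orders for $d\leq3$. Both papers glue local approximations into a global one, which they then correct by a contraction argument. Here we prove the theorem of \cite{G} by a shorter route.

\subsection{The Thomas--Fermi limit}

Set $\Gamma_j=1-\alpha_0/\alpha_j$ for $j=1,2$, and $\Gamma_{12}=1-\alpha_0^2/(\alpha_1\alpha_2)$. We assume throughout that
\begin{equation}\label{hyp}
d\in\{1,2,3\},\qquad \Gamma_2>0,\qquad \Gamma_{12}>0,\qquad R_2^2>\frac{\alpha_0\Gamma_2}{\alpha_1\Gamma_{12}}R_1^2.
\end{equation}
We use the variables
$$\sigma=\eps^{2/3},\qquad z_j=R_j^2-|x|^2,\qquad y_j=z_j/\sigma,\qquad z=z_1.$$
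For a pair $v=(v_1,v_2)$, define
\begin{gather*}
V_1(v)=2\alpha_1v_1^2+2\alpha_0v_2^2-\Gamma_2z_1-\frac{\alpha_0}{\alpha_2}z_2,\qquad
V_2(v)=2\alpha_0v_1^2+2\alpha_2v_2^2-z_2,\\
r_j(v)=\eps^2\Delta v_j-V_j(v)v_j.
\end{gather*}
Then (\ref{sys}) reads $r(\eta)=0$, and
\begin{equation}\label{elim}
V_1(v)=\frac{\alpha_0}{\alpha_2}V_2(v)+2\alpha_1\Gamma_{12}v_1^2-\Gamma_2z.
\end{equation}
In the ball $|x|<R_1$, the Thomas--Fermi profile is the solution of $V_1=V_2=0$ given by
\begin{equation}\label{TF}
\omega_0=\Big(\frac{\Gamma_2z}{2\alpha_1\Gamma_{12}}\Big)^{1/2},\qquad
\tau_0=\Big(\frac{R_2^2-R_1^2}{2\alpha_2}+\frac{\Gamma_1z}{2\alpha_2\Gamma_{12}}\Big)^{1/2}.
\end{equation}
The last condition in (\ref{hyp}) says that $\tau_0>0$ on all of $[0,R_1^2]$. Outside that ball, the profile is $(0,(z_2^+/2\alpha_2)^{1/2})$.

\subsection{Goal and strategy}

Fix $\beta\in(0,2/3)$ and a smooth function $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The functions
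$$\Phi_\eps=\varphi(\eps^{-\beta}z-1),\qquad \chi_\eps=1-\Phi_\eps-\Psi_\eps,\qquad \Psi_\eps=1-\varphi(\eps^{-\beta}z+2)$$
are the cutoffs of \cite{G}. They add up to $1$ and are supported respectively in the subsets
$$D_0=\{z\geq\eps^\beta\},\qquad D_1=\{|z|\leq2\eps^\beta\},\qquad D_2=\{z\leq-\eps^\beta\}$$
of $\R^d$. Formal solutions in these three regions produce profiles $\omega_m(z)$, $\tau_m(z)$, $\nu_n(y_1)$, $\lambda_n(y_1)$ and $\mu_n(y_2)$, independent of $\eps$, which are constructed in Section \ref{formal}. Given integers $M_0,N_0,L_0\geq0$, put
\begin{align*}
\eta_{1app}&=\Phi_\eps\sum_{m=0}^{M_0}\eps^{2m}\omega_m+\eps^{1/3}\chi_\eps\sum_{n=0}^{N_0}\sigma^n\nu_n,\\
\eta_{2app}&=\Phi_\eps\sum_{m=0}^{M_0}\eps^{2m}\tau_m+\eps^{1/3}\chi_\eps\Big(\sum_{n=-1}^{N_0}\sigma^n\lambda_n\Big)^{1/2}+\eps^{1/3}\Psi_\eps\sum_{n=0}^{L_0}\sigma^n\mu_n.
\end{align*}

\begin{theo}[Gallo \cite{G}]\label{main}
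Assume (\ref{hyp}). For small $\eps>0$, the system (\ref{sys}) has exactly one solution $(\eta_1,\eta_2)\in\mathcal C_0(\R^d)^2$ with two positive components.

Let $E=L^p(\R^d)$ with $2\leq p\leq\infty$ and $\theta=1/p$, or let $E=H^1(\R^d)$ and $\theta=-1/2$. Then
$$\|\eta_j-\eta_{japp}\|_E=O(\eps^{\gamma_j(E)}),\qquad j=1,2,$$
where, with $J(s)=2+\min(\beta s,2s/3)$,
\begin{align*}
\gamma_1(E)&=\min\Big((2-3\beta)(M_0+1)+\beta(\theta+\tfrac12),\ J(N_0+\theta-\tfrac32)\Big),\\
\gamma_2(E)&=\min\Big((2-3\beta)(M_0+1)+\beta(\theta+1),\ J(N_0+\theta-1),\ \tfrac23(L_0+\theta)+1\Big).
\end{align*}
In the two cases $(E,N_0)=(L^2,1)$ and $(E,N_0)=(H^1,2)$, the entry $J(0)=2$ in $\gamma_1(E)$ is to be replaced by $2-\delta$, with $\delta>0$ arbitrary.
\end{theo}

\begin{rem}\rm
These are the exponents listed case by case in \cite{G}. Indeed, before the replacement just mentioned, the second entry in each minimum is as follows.
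$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&N_0=0&N_0=1&N_0\geq2\\ \hline
\gamma_1(L^p)&1+\frac2{3p}&\frac53+\frac2{3p}&2+\beta(N_0-\frac32+\frac1p)\\
\gamma_2(L^p)&\frac43+\frac2{3p}&2+\frac\beta p&2+\beta(N_0-1+\frac1p)\\
\gamma_1(H^1)&\frac23&\frac43&2+\beta(N_0-2)\\
\gamma_2(H^1)&1&\frac53&2+\beta(N_0-\frac32)
\end{array}$$
In \cite{G}, $\beta$ is an irrational number in $(0,2/3)$ (the statement there misprints this interval as $(0,\eps^{2/3})$). We do not need irrationality.
\end{rem}

The proof in \cite{G} expands every profile at the ends of its range and shows that the resulting double series agree on $D_0\cap D_1$ and on $D_1\cap D_2$. It then inverts the linearized system on $\R^d$, runs a fixed point argument, and proves that the solution so obtained is positive.

We omit all these steps. We start from a nonnegative minimizer $\eta$ of the energy, and prove a \emph{local} comparison estimate. If $v$ solves (\ref{sys}) to high order on a ball of radius much larger than $\eps^{2/3}$, and satisfies some rough pointwise bounds, then $v$ agrees with $\eta$ to high order at the centre of the ball. Nothing is required on the boundary, and $v$ is not assumed to be close to $\eta$. This applies to each of the three expansions on its own, so they never have to be compared with each other. For the same reason, growth bounds on the profiles suffice.

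The profiles, the three regions, and the device of truncating at a much higher order than the one wanted are taken from \cite{G}. Our comparison inequality is a variant, for approximate solutions that may change sign, of the quotient method of Brezis--Oswald \cite{BO} and Lassoued--Mironescu \cite{LM}. That method is used in \cite{ANS,G} to prove uniqueness. We localize the inequality with an exponential weight in the manner of Agmon \cite{Ag}. Apart from textbook elliptic theory, the only result we quote is the classical description of the Hastings--McLeod function (Proposition \ref{HM}).

\subsection{Organization of the paper}

Section \ref{formal} constructs the profiles. Section \ref{trunc} checks three pointwise bounds for the truncated series. Section \ref{proof} proves the comparison estimate and deduces Theorem \ref{main}.

\paragraph{Notations.}
\begin{itemize}
\item The parameter $\eps$ is always small. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\eps$ and of the space variable. They may depend on everything else, including the truncation orders.
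\item We write $t^+=\max(t,0)$ and $\jap y=(1+y^2)^{1/2}$. The space $\mathcal C_0(\R^d)$ consists of the continuous functions that tend to zero at infinity.
\item $S^k$ is the space of $f\in C^\infty(\R)$ with $|f^{(i)}|\lesssim\jap y^{k-i}$ for all $i\geq0$. Its subspace $S^k_+$ consists of those $f$ which, together with all their derivatives, decay faster than any power as $y\to-\infty$. Thus $S^kS^l\subset S^{k+l}$ and $S^kS^l_+\subset S^{k+l}_+$.
\item In an equation of order $n$, the symbol $\sum'$ denotes the sum over $n_1+n_2+n_3=n$ with $0\leq n_1,n_2,n_3<n$. In each of its terms, at least two indices are positive.
\end{itemize}

\section{Formal asymptotic expansions}\label{formal}

\subsection{The profiles $\omega_m$ and $\tau_m$}

Let $\cZ^k=z^kC^\infty([0,R_1^2])$. On functions of $z$, the Laplacian acts as $4(R_1^2-z)\partial_z^2-2d\partial_z$, so it maps $\cZ^k$ to $\cZ^{k-2}$. By (\ref{TF}), $\omega_0^{\pm1}\in\cZ^{\pm1/2}$ and $\tau_0^{\pm1}\in\cZ^0$. The formal series $\sum_{m\geq0}\eps^{2m}(\omega_m,\tau_m)$ solves (\ref{sys}) if and only if, for every $m\geq1$,
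\begin{equation}\label{rec0}
\begin{split}
4\omega_0(\alpha_1\omega_0\omega_m+\alpha_0\tau_0\tau_m)&=\Delta\omega_{m-1}-2\sum\nolimits'(\alpha_1\omega_{n_1}\omega_{n_2}+\alpha_0\tau_{n_1}\tau_{n_2})\omega_{n_3},\\
4\tau_0(\alpha_0\omega_0\omega_m+\alpha_2\tau_0\tau_m)&=\Delta\tau_{m-1}-2\sum\nolimits'(\alpha_0\omega_{n_1}\omega_{n_2}+\alpha_2\tau_{n_1}\tau_{n_2})\tau_{n_3}.
\end{split}
\end{equation}

\begin{lem}\label{outer}
The relations (\ref{rec0}) determine $\omega_m\in\cZ^{1/2-3m}$ and $\tau_m\in\cZ^{1-3m}$ for all $m\geq1$.
\end{lem}

\begin{Proof}
By induction, the two right-hand sides lie in $\cZ^{3/2-3m}$ and $\cZ^{1-3m}$, because no product contains $\tau_0$ twice. Divide them by $\omega_0$ and $\tau_0$. Since $\alpha_1\alpha_2\neq\alpha_0^2$, we can solve for $\omega_0\omega_m$ and $\tau_0\tau_m$, and both lie in $\cZ^{1-3m}$.
\end{Proof}

\subsection{The linearized Painlev\'e equation}

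The following facts are due to Hastings and McLeod \cite{HM}; for the full asymptotic series see \cite[Theorem 11.7]{FIKN}. They are collected in our normalization in \cite[Proposition 2.1]{GP}. The bounds on derivatives express that the series at $\pm\infty$ can be differentiated termwise.

\begin{prop}\label{HM}
The equation $4U''+yU-U^3=0$ has a unique solution on $\R$ with $U\to0$ at $-\infty$ and $U\sim y^{1/2}$ at $+\infty$. This solution is positive, belongs to $S^{1/2}_+$, and satisfies $U=y^{1/2}+O(y^{-5/2})$ at $+\infty$.
\end{prop}

\begin{lem}\label{lin}
Let $W=3U^2-y$ and $T=-4\partial_y^2+W$. If $k\in\R$ and $f\in S^k_+$, then $Tg=f$ has a unique solution of at most polynomial growth, and $g\in S^{k-1}_+$.
\end{lem}

\begin{Proof}
Let $b=U+\delta$, so that $Tb=2U^3+\delta W\geq2U^3-\delta y$. Considering $y\leq-1$ and $y\geq-1$ separately, we see that $Tb\gtrsim\jap yb$ for a small fixed $\delta>0$. Also $b'/b$ is bounded.

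Given $k,l\in\R$, choose a smooth function $m>0$ equal to $y^{k-1/2}$ for $y\geq1$ and to $|y|^l$ for $y\leq-1$. Put $w_{k,l}(y)=b(y)m(ty)$. Since $|m'|+|m''|\lesssim m$, we have $Tw_{k,l}/w_{k,l}=Tb/b+O(t)$. For a small fixed $t>0$, therefore,
$$Tw_{k,l}\gtrsim\jap y\,w_{k,l},$$
and $w_{k,l}$ is comparable to $y^k$ at $+\infty$ and to $|y|^l$ at $-\infty$.

At a positive local maximum of $g/w_{k,l}$ one has $Tg\geq(g/w_{k,l})Tw_{k,l}>0$. Hence $T$ obeys the maximum principle on bounded intervals. Taking $k,l$ large, we see that it also obeys it on $\R$ among functions of polynomial growth. This gives uniqueness and, for such functions and all $k,l$,
\begin{equation}\label{mp}
|Tg|\lesssim\jap y\,w_{k,l}\quad\Longrightarrow\quad|g|\lesssim w_{k,l}.
\end{equation}

Now let $f\in S^k_+$. The solutions of $Tg=f$ on $(-n,n)$ with zero boundary values are $O(w_{k-1,0})$, uniformly in $n$. A subsequence converges to a solution $g$ on $\R$. By the equation and interpolation on unit intervals, all derivatives of $g$ have polynomial growth. Since $W\in S^1$ and
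$$Tg^{(i)}=f^{(i)}-\sum_{n=1}^i\binom inW^{(n)}g^{(i-n)},$$
induction on $i$ and (\ref{mp}) give $|g^{(i)}|\lesssim w_{k-1-i,l}$ for every $l$.
\end{Proof}

\subsection{The profiles $\mu_n$}

On functions of $y=y_j$ we have $\eps^2\Delta=\sigma\cD_j$, where
$$\cD_j=4R_j^2\partial_y^2-\sigma\cB,\qquad \cB=4y\partial_y^2+2d\partial_y.$$
The operator $\cB$ maps $S^k$ to $S^{k-1}$ and $S^k_+$ to $S^{k-1}_+$. For a function $\mu$ of $y=y_2$, the pair $(0,\sigma^{1/2}\mu)$ has $r_1=0$ and
$$r_2=\sigma^{3/2}(\cD_2\mu+y\mu-2\alpha_2\mu^3).$$
This vanishes for the formal series $\mu=\sum_{n\geq0}\sigma^n\mu_n$ if
\begin{gather}
\mu_0(y)=R_2^{1/3}(2\alpha_2)^{-1/2}\,U(R_2^{-2/3}y),\nonumber\\
(-4R_2^2\partial_y^2+6\alpha_2\mu_0^2-y)\mu_n=-\cB\mu_{n-1}-2\alpha_2\sum\nolimits'\mu_{n_1}\mu_{n_2}\mu_{n_3},\qquad n\geq1.\label{rec2}
\end{gather}

\begin{lem}\label{mu}
The relations (\ref{rec2}) have unique solutions of polynomial growth, and $\mu_n\in S^{-3/2}_+$ for all $n\geq1$.
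\end{lem}

\begin{Proof}
By induction the right-hand side is in $S^{-1/2}_+$. The operator on the left is a rescaling of $T$, so Lemma \ref{lin} applies.
\end{Proof}

\subsection{The profiles $\nu_n$ and $\lambda_n$}

Here $y=y_1$. We seek a formal solution $(\sigma^{1/2}\nu,\xi)$ of (\ref{sys}) with
$$\nu=\sum_{n\geq0}\sigma^n\nu_n,\qquad
\xi=\sum_{n\geq0}\sigma^n\xi_n=\Big(\sum_{n\geq-1}\sigma^{n+1}\lambda_n\Big)^{1/2},\qquad
\lambda_{-1}=\frac{R_2^2-R_1^2}{2\alpha_2}.$$
Let $Q=\cD_1\xi/\xi=\sum\sigma^nQ_n$. Then $Q_0=0$, and $Q_n$ involves only the $\lambda_i$ with $i<n$. The second equation of (\ref{sys}) is $V_2=\sigma Q$. By (\ref{elim}), the system is therefore equivalent to
\begin{equation}\label{inner}
2\alpha_2\sum_{n\geq0}\sigma^n\lambda_n=y-2\alpha_0\nu^2+Q,\qquad
\cD_1\nu+\Gamma_2y\nu-2\alpha_1\Gamma_{12}\nu^3=\frac{\alpha_0}{\alpha_2}Q\nu.
\end{equation}
At order zero we take
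$$\nu_0(y)=\frac{(R_1\Gamma_2)^{1/3}}{(2\alpha_1\Gamma_{12})^{1/2}}\,U(\Gamma_2^{1/3}R_1^{-2/3}y)\in S^{1/2}_+,\qquad
\lambda_0=\frac{y-2\alpha_0\nu_0^2}{2\alpha_2}\in S^1.$$
At order $n\geq1$, (\ref{inner}) reads
\begin{align}
(-4R_1^2\partial_y^2+6\alpha_1\Gamma_{12}\nu_0^2-\Gamma_2y)\nu_n&=-\cB\nu_{n-1}-2\alpha_1\Gamma_{12}\sum\nolimits'\nu_{n_1}\nu_{n_2}\nu_{n_3}-\frac{\alpha_0}{\alpha_2}\sum_{i=1}^nQ_i\nu_{n-i},\label{recnu}\\
2\alpha_2\lambda_n&=Q_n-2\alpha_0\sum_{i=0}^n\nu_i\nu_{n-i}.\label{reclam}
\end{align}

To keep track of growth, let $\cF^k$ be the set of formal series $\sum_{n\geq0}\sigma^nf_n$ with $f_n\in S^{k+n}$. Then $\cF^k\cF^l\subset\cF^{k+l}$ and $\cD_1\cF^k\subset\cF^{k-2}$. By the binomial series, an element of $\cF^0$ whose first coefficient is a positive constant has an inverse and a square root in $\cF^0$.

\begin{lem}\label{nu}
The relations (\ref{recnu})--(\ref{reclam}) have unique solutions of polynomial growth, and $\nu_n\in S^{n-5/2}_+$, $\lambda_n\in S^{n-2}$ for all $n\geq1$. In particular $\nu\in\cF^{1/2}$ and $\xi\in\cF^0$.
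\end{lem}

\begin{Proof}
Suppose the claim holds below order $n$. We may compute $Q_1,\dots,Q_n$ with $\xi^2$ replaced by $\sum_{i=-1}^{n-1}\sigma^{i+1}\lambda_i\in\cF^0$. Hence $Q_i\in S^{i-2}$ for $i\leq n$.

We have $\nu_i\in S^{i+1/2}_+$ for all $i<n$, with a gain of three powers if $i\geq1$. So the right-hand side of (\ref{recnu}) is in $S^{n-3/2}_+$. The operator on the left is again a rescaling of $T$, and Lemma \ref{lin} gives $\nu_n\in S^{n-5/2}_+$. Then (\ref{reclam}) gives $\lambda_n\in S^{n-2}$.
\end{Proof}

\begin{rem}\rm
The profiles in \cite{G} have the same leading terms and are obtained by cancelling the same powers of $\eps$ in (\ref{sys}). In $D_1$, the second equation is first multiplied there by an invertible series, which changes nothing. Since the $\nu_n$ and $\mu_n$ of \cite{G} have polynomial growth, the uniqueness statements above show that our profiles are the same functions.
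\end{rem}

\section{Truncation of the asymptotic expansions}\label{trunc}

For an integer $N\geq1$, consider the three pairs
\begin{align*}
v^{[0]}&=\sum_{m=0}^N\eps^{2m}(\omega_m,\tau_m)&&\text{on }D_0'=\{z\geq\eps^\beta/2\},\\
v^{[1]}&=\sum_{n=0}^N\sigma^n(\sigma^{1/2}\nu_n,\xi_n)&&\text{on }D_1'=\{|z|\leq3\eps^\beta\},\\
v^{[2]}&=\sum_{n=0}^N\sigma^n(0,\sigma^{1/2}\mu_n)&&\text{on }D_2'=\{z\leq-\eps^\beta/2,\ |x|\leq4R_2\}.
\end{align*}
They are smooth functions of $x$. Put $\ell=\sigma\jap{y_1}$, so that $\sigma\leq\ell\lesssim\eps^\beta$ on $D_1'$. If $P\in\cF^k$ is a polynomial in $\sigma$ divisible by $\sigma^n$, estimating it term by term gives
\begin{equation}\label{poly}
|P|+\ell\,|\nabla_xP|\lesssim\sigma^{-k}\ell^{k+n}\qquad\text{on }D_1'.
\end{equation}

\begin{lem}\label{adm}
Let $K\geq2$. For every sufficiently large $N$ there are $c,C>0$ such that, for small $\eps$ and $i=0,1,2$, the pair $v=v^{[i]}$ satisfies on $D_i'$
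\begin{equation}\label{ABC}
|r_j(v)|\leq C\eps^K,\qquad -C\eps\leq v_j\leq C,\qquad V_j(v)+C(v_j^+)^2\geq c\sigma\qquad(j=1,2).
\end{equation}
\end{lem}

\begin{Proof}
We first note that the last bound in (\ref{ABC}) holds whenever
\begin{equation}\label{layer}
v_j=\sigma^{1/2}f(y)+O(\eps),\qquad V_j(v)\geq-\kappa\sigma y-O(\sigma^2),
\end{equation}
where $f$ is $\nu_0$ or $\mu_0$ and $\kappa>0$ is a constant. Indeed, $\sigma f^2\leq2(v_j^+)^2+O(\eps^2)$, and $Cf^2-\kappa y\geq\kappa$ on $\R$ for large $C$. The lower bound $v_j\geq-C\eps$ follows from (\ref{layer}) as well.

\emph{The region $D_0'$.} Here $t=\eps^2z^{-3}\lesssim\eps^{2-3\beta}$. The residual is a polynomial in $\eps^2$ divisible by $\eps^{2N+2}$. By Lemma \ref{outer}, its coefficient of $\eps^{2m}$ is $O(z^{-3m})$. So $r(v)=O(t^{N+1})$. Moreover $v_1=\omega_0+O(z^{1/2}t)$ and $v_2=\tau_0+O(zt)$. Hence $v_j$ is positive and bounded, $v_j^2\gtrsim z\geq\sigma$, and $V_j(v)=O(zt)$. This proves (\ref{ABC}).

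\emph{The region $D_1'$.} We have $V_j(v)\in\cF^0$. So $\sigma^{-1/2}r_1(v)\in\cF^{1/2}$ and $r_2(v)\in\cF^0$, and both are polynomials divisible by $\sigma^{N+1}$. By (\ref{poly}), $r(v)=O(\eps^{\beta(N+1)})$. Lemma \ref{nu} and (\ref{poly}) also give
$$v_1=\sigma^{1/2}\nu_0+O(\eps),\qquad v_2=\lambda_{-1}^{1/2}+O(\ell),\qquad \cD_1v_2=O(\sigma).$$
Thus $v$ is bounded and $V_2(v)=(\sigma\cD_1v_2-r_2(v))/v_2=O(\sigma^2)$. This settles $j=2$, since $v_2\gtrsim1$. By (\ref{elim}), it also gives (\ref{layer}) for $j=1$, with $\kappa=\Gamma_2$.

\emph{The region $D_2'$.} Here $\sigma\jap{y_2}\lesssim1$ and $r_1(v)=0$. The polynomial $\sigma^{-3/2}r_2(v)$ is divisible by $\sigma^{N+1}$ and has coefficients $O(\jap{y_2}^{3/2})$. So $r_2(v)=O(\sigma^{N+1})$. By Lemma \ref{mu}, $v_2=\sigma^{1/2}\mu_0+O(\eps\jap{y_2}^{-3/2})$. Hence $v_2$ is bounded and
$$V_2(v)=\sigma(2\alpha_2\mu_0^2-y_2)+O(\sigma^2).$$
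This gives (\ref{layer}) for $j=2$, with $\kappa=1$. Since $U^2-y$ is bounded below, it also gives $V_2(v)\geq-O(\sigma)$. Finally $v_1=0$, and (\ref{elim}) yields $V_1(v)\geq\Gamma_2\eps^\beta/2-O(\sigma)\geq\sigma$.
\end{Proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In this section, a test function is a Lipschitz function with compact support. If $f$ is a test function and $g$ is positive and $C^2$ near its support, integration by parts gives Picone's inequality
\begin{equation}\label{picone}
\int\Big(|\nabla f|^2+\frac{\Delta g}gf^2\Big)=\int g^2\Big|\nabla\frac fg\Big|^2\geq0.
\end{equation}
Since $\Gamma_{12}>0$, there is $a>0$ such that
$$q(s,t):=\alpha_1s^2+2\alpha_0st+\alpha_2t^2\geq a(s^2+t^2)\qquad\text{for all }s,t\in\R.$$

\subsection{A minimizer of the energy}

\begin{lem}\label{exist}
The system (\ref{sys}) has a smooth solution $\eta$, each of whose components is either positive or identically zero, such that for $j=1,2$
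\begin{gather}
0\leq\eta_j\lesssim\min\big(1,e^{(4R_2^2-|x|^2)/(4\eps)}\big),\label{apriori}\\
\int\big(\eps^2|\nabla f|^2+V_j(\eta)f^2\big)\geq0\quad\text{for all test functions }f.\label{stable}
\end{gather}
\end{lem}

\begin{Proof}
On the space $\Sigma$ of $u\in H^1(\R^d)^2$ with $|x|u\in L^2$, consider
$$\mathcal E(u)=\int\big(\eps^2|\nabla u|^2+V_1(0)u_1^2+V_2(0)u_2^2+q(u_1^2,u_2^2)\big).$$
Since $\Gamma_2>0$ and $z_1<z_2$, we have $V_j(u)\geq|x|^2-R_2^2+2\alpha_ju_j^2$. The quartic term absorbs $R_2^2|u|^2$ on bounded sets, up to a constant, so $\mathcal E$ is coercive. It is weakly lower semicontinuous because $\Sigma$ embeds compactly in $L^2$. Hence it has a minimizer $\eta$, which is a weak solution of (\ref{sys}). Taking absolute values, we may assume $\eta_j\geq0$.

Let $C_0=R_2(2\min(\alpha_1,\alpha_2))^{-1/2}$. Then $V_j(\eta)>0$ where $\eta_j>C_0$, and testing the equation with $(\eta_j-C_0)^+$ gives $\eta_j\leq C_0$. Next let $G=C_0e^{(4R_2^2-|x|^2)/(4\eps)}$. For $|x|\leq2R_2$ we have $G\geq\eta_j$. For $|x|\geq2R_2$ we have $\eps^2\Delta G\leq\frac14|x|^2G\leq V_j(\eta)G$. Testing with $(\eta_j-G)^+$ gives $\eta_j\leq G$, which proves (\ref{apriori}).

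By elliptic regularity $\eta$ is smooth. By the strong maximum principle, either $\eta_j>0$ or $\eta_j\equiv0$. In the first case, (\ref{stable}) is (\ref{picone}) with $g=\eta_j$. In the second, replacing $\eta_j$ by $tf$ changes $\mathcal E$ by $t^2$ times the integral in (\ref{stable}), plus $O(t^4)$. So that integral is nonnegative by minimality.
\end{Proof}

From now on $\eta$ denotes this solution.

\subsection{The comparison inequality and uniqueness}

\begin{lem}\label{ineq}
Let $\zeta$ be a test function. Let $v$ and $g$ be pairs of $C^2$ functions near its support, with $g_1,g_2>0$. Put $h=\eta-v$ and
$$\mathcal P_j=\frac12\Big(V_j(v)-\eps^2\frac{\Delta g_j}{g_j}\Big)+a(\eta_j+v_j)^2.$$
Then
\begin{equation}\label{key}
\sum_{j=1}^2\int\mathcal P_j\,\zeta^2h_j^2\leq\eps^2\int|\nabla\zeta|^2|h|^2+\int\zeta^2\,r(v)\cdot h.
\end{equation}
\end{lem}

\begin{Proof}
Subtracting the equations for $\eta$ and $v$ gives
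\begin{equation}\label{diff}
-\eps^2\Delta h_j+\tfrac12\big(V_j(\eta)+V_j(v)\big)h_j+\tfrac12\big(V_j(\eta)-V_j(v)\big)(\eta_j+v_j)=r_j(v).
\end{equation}
Multiply by $\zeta^2h_j$, integrate, and sum over $j$. With $f_j=\zeta h_j$, the right-hand side of (\ref{key}) is found to equal
$$\frac12\sum_j\int\big(\eps^2|\nabla f_j|^2+V_j(\eta)f_j^2\big)
+\frac12\sum_j\int\big(\eps^2|\nabla f_j|^2+V_j(v)f_j^2\big)
+\int\zeta^2q(\eta_1^2-v_1^2,\eta_2^2-v_2^2).$$
The first sum is nonnegative by (\ref{stable}). In the second, apply (\ref{picone}) with $g_j$. The last term is at least $a\sum_j\int(\eta_j+v_j)^2f_j^2$.
\end{Proof}

\begin{lem}\label{uniq}
Every positive solution $v\in\mathcal C_0(\R^d)^2$ of (\ref{sys}) is equal to $\eta$.
\end{lem}

\begin{Proof}
The solution $v$ is smooth. With $g=v$ we have $\mathcal P_j=a(\eta_j+v_j)^2\geq ah_j^2$. As in \cite{B}, we use a power of a cutoff. Take $\zeta=\psi^2$, where $\psi=1$ for $|x|\leq R$, $\psi=0$ for $|x|\geq2R$, and $|\nabla\psi|\leq1/R$. Then (\ref{key}) gives $\int\psi^4|h|^4\lesssim\int|\nabla\psi|^2\psi^2|h|^2$. By the Cauchy--Schwarz inequality,
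$$\int\psi^4|h|^4\lesssim\int|\nabla\psi|^4\lesssim R^{d-4}.$$
Letting $R\to\infty$ gives $h=0$.
\end{Proof}

\subsection{Comparison with the truncated series}

\begin{prop}\label{local}
Let $K$ and $N$ be as in Lemma \ref{adm}. For $i=0,1,2$,
$$|\eta-v^{[i]}|+|\nabla(\eta-v^{[i]})|\lesssim\eps^{K-4}\qquad\text{on }D_i\cap\{|x|\leq3R_2\}.$$
\end{prop}

\begin{Proof}
Let $x_0$ be a point of this set. If $\rho$ is a small fixed multiple of $\eps^\beta$, the ball $B=B(x_0,\rho)$ lies in $D_i'$. The only properties of $v=v^{[i]}$ that we use are the bounds (\ref{ABC}) on $B$. All constants below are independent of $x_0$. Put $h=\eta-v$, which is $O(1)$ on $B$.

\emph{Step 1: a lower bound for $\mathcal P_j$.} Since $v_j$ need not be positive, we shift it. Let $s=\eps^{1/3}$ and $g_j=v_j+\delta s$, where $\delta\in(0,1)$ is fixed below. For small $\eps$, (\ref{ABC}) gives $g_j>0$ and $v_j^+\leq g_j\leq v_j^++s$. Also $(\eta_j+v_j)^2\geq(v_j^+)^2$ because $\eta_j\geq0$. Therefore
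\begin{align*}
2g_j\mathcal P_j&=\delta sV_j(v)-r_j(v)+2a(\eta_j+v_j)^2g_j\\
&\geq c\delta s^3-C\delta s(v_j^+)^2-Cs^6+2a(v_j^+)^3.
\end{align*}
According to whether or not $av_j^+\geq C\delta s$, the quantity $C\delta s(v_j^+)^2$ is at most $a(v_j^+)^3$ or at most $C^3\delta^3s^3/a^2$. Fix $\delta$ with $C^3\delta^2/a^2\leq c/4$. For small $\eps$ we obtain
$$2g_j\mathcal P_j\geq\tfrac12c\delta s^3+a(v_j^+)^3\gtrsim s^2(s+v_j^+)\geq\sigma g_j.$$
Thus $\mathcal P_j\geq3\kappa^2\sigma$ on $B$, for some constant $\kappa>0$.

\emph{Step 2: an $L^2$ estimate.} Take
$$\zeta=\big(e^{-\kappa|x-x_0|/\sigma}-m\big)^+,\qquad m=e^{-\kappa\rho/\sigma}.$$
Since $\beta<2/3$, the number $m$ is smaller than every power of $\eps$. Since $\eps^2=\sigma^3$, we have $\eps^2|\nabla\zeta|^2\leq2\kappa^2\sigma(\zeta^2+m^2)$ on $B$. Hence (\ref{key}) gives
$$\kappa^2\sigma\|\zeta h\|_{L^2}^2\leq2\kappa^2\sigma m^2\|h\|_{L^2(B)}^2+\|r(v)\|_{L^2(B)}\|\zeta h\|_{L^2}.$$
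It follows that $\|\zeta h\|_{L^2}\lesssim\eps^{K-2/3}$.

\emph{Step 3: a pointwise estimate.} On $B(x_0,\eps)$ we have $\zeta\geq1/2$. So $H(X)=h(x_0+\eps X)$ has norm $O(\eps^{K-2/3-d/2})$ in $L^2$ of the unit ball. By (\ref{diff}) and the boundedness of $\eta$ and $v$, it satisfies $|\Delta H|\lesssim|H|+\eps^K$ there. Apply the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p=2$ and then with $p=4$, using $W^{2,2}\subset L^\infty$ and $W^{2,4}\subset C^1$. This gives
$$|h(x_0)|+\eps|\nabla h(x_0)|=|H(0)|+|\nabla H(0)|\lesssim\eps^{K-2/3-d/2}\leq\eps^{K-3}.$$
\end{Proof}

\subsection{End of the proof of Theorem \ref{main}}

\paragraph{Existence and uniqueness.}
By Proposition \ref{local} with $K=5$, $\eta(0)$ tends to $(\omega_0(R_1^2),\tau_0(R_1^2))$ as $\eps\to0$. Both entries are positive. So, for small $\eps$, neither component of $\eta$ vanishes identically, and both are positive. By (\ref{apriori}) they lie in $\mathcal C_0(\R^d)$. Uniqueness is Lemma \ref{uniq}.

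\paragraph{Pointwise errors.}
Let $\Lambda=\sum_{n=-1}^{N_0}\sigma^{n+1}\lambda_n$. On $D_1$, (\ref{poly}) gives $\Lambda=\lambda_{-1}+O(\ell)>0$, so $\eta_{2app}$ is well defined. Since the cutoffs add up to $1$,
\begin{equation}\label{split}
\eta-(\eta_{1app},\eta_{2app})=\Phi_\eps h^{[0]}+\chi_\eps h^{[1]}+\Psi_\eps h^{[2]},
\end{equation}
where
\begin{gather*}
h^{[0]}=\eta-\sum_{m=0}^{M_0}\eps^{2m}(\omega_m,\tau_m),\qquad
h^{[1]}=\eta-\Big(\sum_{n=0}^{N_0}\sigma^{n+1/2}\nu_n,\ \Lambda^{1/2}\Big),\\
h^{[2]}=\eta-\Big(0,\ \sum_{n=0}^{L_0}\sigma^{n+1/2}\mu_n\Big).
\end{gather*}
We claim that, for $j=1,2$ and $k=0,1$,
\begin{align}
|\nabla^kh_j^{[0]}|&\lesssim\eps^{2(M_0+1)}z^{j/2-3(M_0+1)-k}&&\text{on }D_0,\label{p0}\\
|\nabla^kh_j^{[1]}|&\lesssim\eps^2\ell^{N_0-2+j/2-k}&&\text{on }D_1,\label{p1}\\
|\nabla^kh_2^{[2]}|&\lesssim\sigma^{L_0+3/2-k}\jap{y_2}^{-3/2}&&\text{on }D_2\cap\{|x|\leq3R_2\}.\label{p2}
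\end{align}
The right-hand sides are bounded below by a fixed power of $\eps$. Taking $K$ and then $N$ large in Proposition \ref{local}, we may therefore replace $\eta$ by $v^{[i]}$ in $h^{[i]}$. Except for $h_2^{[1]}$, what remains is a finite tail of one of the series. By Lemmas \ref{outer}, \ref{mu} and \ref{nu}, every term of that tail obeys the stated bound, because $\eps^2z^{-3}\leq1$ on $D_0$ and $\ell\leq1$ on $D_1$.

For $h_2^{[1]}$, write $v_2=v_2^{[1]}$. Then
$$v_2^2-\Lambda=\sum_{n=N_0+1}^{N-1}\sigma^{n+1}\lambda_n+P,$$
where $P\in\cF^0$ is a polynomial divisible by $\sigma^{N+1}$. The sum lies in $\cF^{-3}$ and is divisible by $\sigma^{N_0+2}$. By (\ref{poly}), if $N$ is large, $v_2^2-\Lambda$ obeys the bound (\ref{p1}) with $j=2$. Again by (\ref{poly}), $v_2+\Lambda^{1/2}$ is bounded away from zero and has bounded gradient. Dividing by it proves the claim.

\paragraph{Negligible terms.}
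Let $|x|\geq3R_2$. On $B(x,R_2/2)$, the bound (\ref{apriori}) and the equation give
$$|\eta|+|\Delta\eta|\lesssim\eps^{-2}|x|^2e^{-|x|^2/(16\eps)}.$$
By the interior gradient estimate, $|\nabla\eta(x)|$ obeys the same bound. Moreover $y_2\leq-|x|^2/(2\sigma)$ at $x$, and the $\mu_n$ and $\mu_n'$ decay rapidly at $-\infty$. So, on $\{|x|\geq3R_2\}$, the norm of $h^{[2]}$ in $E$ is smaller than every power of $\eps$. Since $v_1^{[2]}=0$, Proposition \ref{local} shows that the same is true of $\Psi_\eps h_1^{[2]}$ on all of $\R^d$.

\paragraph{Integration.}
The gradients of the cutoffs are $O(\eps^{-\beta})$ and are supported in $\{\eps^\beta\leq|z|\leq2\eps^\beta\}$. Hence $|\nabla\Phi_\eps|\lesssim1/z$, $|\nabla\chi_\eps|\lesssim1/\ell$ and $|\nabla\Psi_\eps|\lesssim1/\sigma$. So the three terms in (\ref{split}) also satisfy (\ref{p0})--(\ref{p2}).

Near the sphere $|x|=R_j$, Lebesgue measure on radial functions is comparable to $dz_j$. Therefore
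\begin{gather*}
\|z^s\|_{L^p(D_0)}\lesssim\eps^{\beta(s+1/p)}\quad\text{if }s\leq-2,\qquad
\|\jap{y_2}^{-3/2}\|_{L^p(|x|\leq3R_2)}\lesssim\sigma^{1/p},\\
\eps^2\|\ell^s\|_{L^p(D_1)}\lesssim
\begin{cases}\eps^{J(s+1/p)}&\text{if }s+1/p\neq0,\\ \eps^2|\ln\eps|^{1/p}&\text{if }s+1/p=0.\end{cases}
\end{gather*}
Take $k=0$ if $E=L^p$. Take $k=1$ and $p=2$ if $E=H^1$; this suffices because the bounds for $k=1$ dominate those for $k=0$. In both cases $\theta=1/p-k$, and (\ref{p0}), (\ref{p1}), (\ref{p2}) contribute the exponents
$$(2-3\beta)(M_0+1)+\beta(\theta+j/2),\qquad J(N_0-2+\theta+j/2),\qquad \tfrac23(L_0+\theta)+1,$$
the last one only for $j=2$. A logarithm appears only if $p<\infty$ and $N_0-2+\theta+j/2=0$. This means $j=1$ and $(E,N_0)=(L^2,1)$ or $(H^1,2)$, and then $\eps^2|\ln\eps|^{1/2}\lesssim\eps^{2-\delta}$. Theorem \ref{main} is proved.\hfill$\Box$

\begin{thebibliography}{99}
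\bibitem{ANS} A. Aftalion, B. Noris and C. Sourdis, Thomas--Fermi approximation for coexisting two component Bose--Einstein condensates and nonexistence of vortices for small rotation, \emph{Comm. Math. Phys.} 336 (2015), 509--579.
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{B} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity, \emph{Appl. Math. Optim.} 12 (1984), 271--282.
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.
\bibitem{DPS} F. Dalfovo, L. Pitaevskii and S. Stringari, Order parameter at the boundary of a trapped Bose gas, \emph{Phys. Rev. A} 54 (1996), 4213--4217.
\bibitem{FF} A. L. Fetter and D. L. Feder, Beyond the Thomas--Fermi approximation for a trapped condensed Bose--Einstein gas, \emph{Phys. Rev. A} 58 (1998), 3185--3194.
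\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, American Mathematical Society, 2006.
\bibitem{G} C. Gallo, The ground state of two coupled Gross--Pitaevskii equations in the Thomas--Fermi limit, arXiv:1407.4974 (2014).
\bibitem{GP} C. Gallo and D. Pelinovsky, On the Thomas--Fermi ground state in a harmonic potential, \emph{Asymptot. Anal.} 73 (2011), 53--96; arXiv:0911.3913.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980), 31--51.
\bibitem{IM} R. Ignat and V. Millot, The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate, \emph{J. Funct. Anal.} 233 (2006), 260--306.
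\bibitem{KS} G. Karali and C. Sourdis, The ground state of a Gross--Pitaevskii energy with general potential in the Thomas--Fermi limit, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 439--523; arXiv:1205.5997.
\bibitem{LM} L. Lassoued and P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999), 1--26.
\end{thebibliography}

\end{document}
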